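\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\define}[1]{{\bf\boldmath #1}}
\newcommand{\maps}{\colon}
\newcommand{\relto}{\nrightarrow}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Circ}{\mathrm{Circ}}
\newcommand{\Cospan}{\mathrm{FinCospan}}
\newcommand{\Corel}{\mathrm{FinCorel}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\LagRel}{\mathrm{LagRel}}
\newcommand{\AffLagRel}{\mathrm{AffLagRel}}

\title{Black-Boxing with Lagrange Multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
An electrical circuit imposes a relation on the potentials and currents at its terminals. Baez, Coya and Rebro, extending work of Baez and Fong, proved that passing to this relation is a morphism of props, uniquely determined by its values on junctions and circuit elements. Their `black-boxing' theorem holds over any field, for any elements described by linear or affine Lagrangian relations. Its proof rests on presentations of three props by generators and equations. We give a short, self-contained proof of the full theorem that uses neither presentations nor decorated cospans. When Kirchhoff's current law is tested against all potentials, the currents passing between two parts of a circuit become the Lagrange multipliers for the constraint that their potentials agree. The elementary lemma that supplies these multipliers also shows that Lagrangian relations are closed under composition. The rest follows by factoring a circuit into its elements and its wiring.
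\end{abstract}

\section{Introduction}

In the 1840s, Kirchhoff reduced the analysis of an electrical network to a system of equations on a graph. Weyl \cite{Weyl} later recast these equations in the language of combinatorial topology, and in 1952 Tellegen \cite{Te} drew the attention of engineers to the duality behind them: currents obeying Kirchhoff's current law are orthogonal to the voltages arising from \emph{any} potential, whether or not the circuit can sustain that potential.

Category theory enters when we build large circuits from small ones. Rosebrugh, Sabadini and Walters \cite{RSW} made graphs with inputs and outputs, and with edges labelled by a set $\LL$, into the morphisms of a symmetric monoidal category $\Circ_\LL$. To `black-box' such a circuit is to keep only the relation it enforces among the potentials and currents at its terminals. Baez and Fong \cite{BF} showed that for passive linear circuits this operation is a functor whose values are Lagrangian relations. Baez, Coya and Rebro \cite[Thms.\ 9.1, 9.4, 11.5]{BCR} proved a more general theorem. Over any field $k$, every choice of a Lagrangian relation for each label extends uniquely to a morphism of props
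\[ \blacksquare \maps \Circ_\LL \to \LagRel_k \]
that equates potentials and adds currents at junctions. The same holds for affine Lagrangian relations, which allow voltage and current sources.

Both proofs use a good deal of machinery. Baez and Fong pass through Dirichlet forms, decorated cospans and decorated corelations; Fong and Sarazola \cite{FSa} later organized the method of decorated corelations using Kan extensions. The argument in \cite{BCR} is brief once one has presentations for the props of cospans \cite{La}, corelations \cite{CF} and circuits \cite{RSW}, together with the Frobenius laws for linear relations and the closure of Lagrangian relations under composition. One can instead define circuits to be the morphisms of a free prop \cite{BS,BPSZ}. Functoriality is then automatic, but to recover the theorem above one must still show that two ways of assembling the same graph give the same relation.

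Here we prove the theorem directly from the definitions. We write the current law in Tellegen's form, as an identity between linear functionals on the space of potentials. A potential on a composite circuit is a pair of potentials that agree where the two parts meet. The Lagrange multipliers for this constraint are exactly the currents that flow from one part into the other. This proves that black-boxing preserves composition, with no assumption on the circuit elements. The same lemma on multipliers shows that Lagrangian relations compose. Finally, every circuit is obtained by setting its elements side by side and then wiring them together. This gives both uniqueness and the Lagrangian property. We thus need generators for our props, but never a complete set of equations between them.

The ingredients have clear precedents. Describing a system by its set of solutions is the behavioral approach of Willems \cite{Wi}. The closest earlier argument is that of Baez and Pollard \cite[Thm.\ 23]{BP}, who black-box open dynamical systems by gluing and cutting steady states. They find the flows across a cut by pushing vectors forward along a pushout, and our multiplier step is the linear dual of theirs. Van der Schaft and Maschke \cite[Secs.\ 2.3--2.5]{SM} describe an open graph by a subspace and its annihilator, and observe, leaving the proof to the reader, that gluing graphs composes the resulting Dirac structures. Separating a diagram into boxes and wiring is standard in the theory of hypergraph categories \cite{FSp,RSW,Za}. Our contribution is to reduce the whole theorem, including the construction of its target, to this separation and one lemma of linear algebra.

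\subsubsection*{Plan of the paper}

In Section \ref{sec:circuits} we recall the prop of circuits and factor each circuit into elements and wiring. In Section \ref{sec:lagrangian} we prove the lemma on multipliers and use it to construct the props of Lagrangian relations. In Section \ref{sec:behavior} we use it again to show that the behavior of a circuit is functorial. In Section \ref{sec:black-boxing} we deduce the black-boxing theorem, Theorem \ref{thm:main}, and in Section \ref{sec:examples} we apply it to the usual circuit elements. The theorem is stated in \cite{BCR} alongside a description of $\Circ_\LL$ as a coproduct. Our proof does not use this description, but we give a direct proof of it in Appendix \ref{sec:coproduct}.

\section{Circuits}
\label{sec:circuits}

By a \define{prop} we mean a strict symmetric monoidal category whose monoid of objects is $(\mathbb{N},+)$. A \define{morphism of props} is a strict symmetric monoidal functor fixing every object. We also write $n$ for the set $\{1,\dots,n\}$. Fix a set $\LL$ of labels.

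\begin{definition}
An \define{$\LL$-circuit} $c \maps m \to n$ consists of finite sets $N$ of \define{nodes} and $E$ of \define{edges}, together with functions
\[ m \xrightarrow{\;i\;} N \xleftarrow{\;o\;} n, \qquad s,t \maps E \to N, \qquad \lambda \maps E \to \LL . \]
These give the inputs and outputs of the circuit and the source, target and label of each edge. We identify circuits that differ only by renaming nodes and edges.
\end{definition}

The tensor product of circuits is their disjoint union. The composite $c'c$ of $c \maps m \to n$ and $c' \maps n \to n'$ has edge set $E + E'$. Its node set is the pushout $N +_n N'$, in which $o(j)$ is identified with $i'(j)$ for each $j \in n$. Its inputs come from $c$, its outputs come from $c'$, and each edge keeps its label and endpoints. Identities and braidings are the evident circuits with no edges and with $i$ and $o$ bijective. This gives the prop \define{$\Circ_\LL$} of \cite{BCR,RSW}.

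The circuits without edges are just cospans of finite sets, and they form a subprop \define{$\Cospan$}. We write
\[ \mu \maps 2 \to 1, \qquad \iota \maps 0 \to 1, \qquad \delta \maps 1 \to 2, \qquad \epsilon \maps 1 \to 0 \]
for the cospans of these types having one node. For $\ell \in \LL$, we write $\ell \maps 1 \to 1$ for the circuit with two nodes, one the input and the other the output, and a single edge labelled $\ell$ from the first to the second. Bending its input around gives
\[ \widehat{\ell} = (1_1 \otimes \ell)\, \delta \iota \maps 0 \to 2, \]
the same edge with its source and target as the two outputs.

Given a circuit $c \maps m \to n$, number its edges $e_1, \dots, e_r$ and call their labels $\ell_1, \dots, \ell_r$. The \define{wiring} of $c$ is the cospan $w_c \maps m + 2r \to n$ with node set $N$, output map $o$, and inputs
\[ i(1), \dots, i(m),\; s(e_1), t(e_1),\; \dots,\; s(e_r), t(e_r). \]

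\begin{lemma}
\label{lem:factor}
Every circuit $c \maps m \to n$ factors as
\[ c = w_c \circ (1_m \otimes \widehat{\ell}_1 \otimes \cdots \otimes \widehat{\ell}_r). \]
Thus $\Circ_\LL$ is generated by the cospans and the circuits $\ell$. Moreover, the prop $\Cospan$ is generated by $\mu, \iota, \delta$ and $\epsilon$.
\end{lemma}

\begin{proof}
The right-hand factor has node set $m + 2r$, and its output map is the identity. The pushout defining the composite is therefore $N$, and the inputs of $w_c$ attach each input and each end of an edge to the node it has in $c$.

For the last claim, number the nodes of a cospan $(i,o)$ and factor it as $(i,1_N)$ followed by $(1_N,o)$. After a permutation of its inputs, $(i,1_N)$ is a tensor product of cospans $d \to 1 \leftarrow 1$, one for each node. Each of these is $\iota$, the identity, or an iterate of $\mu$. The mirror image of this argument builds $(1_N,o)$ from $\epsilon$ and $\delta$.
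\end{proof}

Call a node of a cospan \define{unused} if it is neither an input nor an output. A \define{corelation} is a cospan with no unused nodes. An unused node is glued to nothing in a composite or tensor product, and remains unused there. Hence `equal after deleting unused nodes' is a congruence on $\Cospan$. The quotient is the prop \define{$\Corel$} of corelations, and we write
\[ H \maps \Cospan \to \Corel \]
for the quotient map.

\section{Props of Lagrangian relations}
\label{sec:lagrangian}

Fix a field $k$. We use the linear case of Lagrange's multiplier rule, in the following form.

\begin{lemma}
\label{lem:multiplier}
Let $A \xrightarrow{p} V \xleftarrow{q} B$ be linear maps, and let $f \in A^*$ and $g \in B^*$. The following are equivalent:
\begin{enumerate}
\item $f(x) = g(y)$ whenever $p(x) = q(y)$;
\item there exists $h \in V^*$ with $f = hp$ and $g = hq$.
\end{enumerate}
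\end{lemma}

\begin{proof}
Clearly 2 implies 1. Given 1, define $h$ on $p(A) + q(B)$ by $h(p(x) - q(y)) = f(x) - g(y)$. Condition 1 says that this is well defined. Now extend $h$ linearly to $V$.
\end{proof}

For a finite set $S$ and $u,v \in k^S$, write $u \cdot v = \sum_{j \in S} u(j)v(j)$. We regard an element of $V_n = (k \oplus k)^n$ as a pair $(u,I)$, where $u \in k^n$ lists the potentials and $I \in k^n$ the currents at $n$ terminals. This space has the symplectic form
\[ \omega((u,I),(u',I')) = u \cdot I' - u' \cdot I . \]
Let \define{$\Rel_k$} be the prop whose morphisms $m \to n$ are all relations $V_m \relto V_n$, that is, all subsets of $V_m \times V_n$. Composition is relational composition, and the tensor product is the cartesian product of relations. For a linear subspace $L \subseteq V_m \times V_n$, put
\[ L^\perp = \{ (x,y) : \; \omega(x,x') = \omega(y,y') \text{ for all } (x',y') \in L \}. \]

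\begin{definition}
A relation $L \maps V_m \relto V_n$ is \define{linear Lagrangian} if it is a linear subspace with $L = L^\perp$. A relation is \define{affine Lagrangian} if it is empty or a translate of a linear Lagrangian relation.
\end{definition}

Since $L^\perp$ is the orthogonal of $L$ for the nondegenerate form $(-\omega) \oplus \omega$, we have $\dim L + \dim L^\perp = 2(m+n)$. So a subspace $L$ is Lagrangian exactly when $L \subseteq L^\perp$ and $\dim L = m+n$. These notions therefore agree with those of \cite[Secs.\ 8, 11]{BCR}. The next fact is well known \cite{BF,BCR,We}.

\begin{proposition}
\label{prop:lagrangian}
The linear and the affine Lagrangian relations form subprops
\[ \LagRel_k \subseteq \AffLagRel_k \subseteq \Rel_k . \]
\end{proposition}

\begin{proof}
Identities and braidings are Lagrangian, being graphs of linear isomorphisms that preserve $\omega$. Both classes are closed under tensor products, since $(L \otimes M)^\perp = L^\perp \otimes M^\perp$.

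For composition, take linear Lagrangian relations $L \maps V_m \relto V_n$ and $M \maps V_n \relto V_{n'}$, and fix $(x,z) \in V_m \times V_{n'}$. Apply Lemma \ref{lem:multiplier} to the projections $L \to V_n \leftarrow M$ and the functionals
\[ f(x',y') = \omega(x,x'), \qquad g(y',z') = \omega(z,z'). \]
Condition 1 says that $(x,z) \in (ML)^\perp$. Every functional on $V_n$ has the form $\omega(y,-)$, so condition 2 says that $(x,y) \in L^\perp$ and $(y,z) \in M^\perp$ for some $y$. Thus
\[ (ML)^\perp = M^\perp L^\perp = ML . \]

Finally, suppose $R$ and $S$ are affine Lagrangian and $SR$ is nonempty. Choose $(x,y) \in R$ and $(y,z) \in S$. Then $R = (x,y) + L$ and $S = (y,z) + M$ with $L$ and $M$ linear Lagrangian, and $SR = (x,z) + ML$.
\end{proof}

\section{The behavior of a circuit}
\label{sec:behavior}

Choose an arbitrary relation $R_\ell \maps V_1 \relto V_1$ for each $\ell \in \LL$. Such a relation need not conserve current, so we give each edge $e$ two currents: $a(e)$ entering at its source, and $b(e)$ leaving at its target. Below, juxtaposition denotes composition of functions. For example, if $\psi \in k^N$ then $\psi i \in k^m$.

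\begin{definition}
\label{defn:behavior}
A \define{state} of a circuit $c \maps m \to n$ consists of a potential $\phi \in k^N$, edge currents $a,b \in k^E$, input currents $I \in k^m$ and output currents $J \in k^n$ such that
\begin{align}
\big(\phi(s(e)),\, a(e),\, \phi(t(e)),\, b(e)\big) &\in R_{\lambda(e)} && \text{for all } e \in E, \label{eq:element} \\
I \cdot \psi i + b \cdot \psi t &= J \cdot \psi o + a \cdot \psi s && \text{for all } \psi \in k^N. \label{eq:current}
\end{align}
The \define{behavior} of $c$ is the relation
\[ \blacksquare(c) = \big\{ \big((\phi i, I), (\phi o, J)\big) : \; (\phi,a,b,I,J) \text{ is a state of } c \big\} \subseteq V_m \times V_n . \]
\end{definition}

It is enough to impose Equation (\ref{eq:current}) when $\psi$ is the indicator function of a node. It then says that the total current arriving at that node equals the total current leaving it, which is Kirchhoff's current law.

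\begin{proposition}
\label{prop:functor}
Behavior is a morphism of props $\blacksquare \maps \Circ_\LL \to \Rel_k$, and $\blacksquare(\ell) = R_\ell$ for all $\ell \in \LL$.
\end{proposition}

\begin{proof}
For the circuit $\ell$, Equation (\ref{eq:current}) says $I = a$ and $J = b$, so $\blacksquare(\ell) = R_\ell$. In an identity or a braiding, each node carries one input and one output and equates their potentials and their currents, so these morphisms are preserved. A state of a disjoint union is a state of each part, so tensor products are preserved.

Now take $c \maps m \to n$ and $c' \maps n \to n'$. By the universal property of the pushout,
\[ k^{N +_n N'} = \{ (\psi,\psi') \in k^N \times k^{N'} : \; \psi o = \psi' i' \}. \]
Fix a potential $(\phi,\phi')$ in this space, edge currents $a,b \in k^E$ and $a',b' \in k^{E'}$, input currents $I \in k^m$ and output currents $J' \in k^{n'}$. Condition (\ref{eq:element}) holds for $c'c$ exactly when it holds for both $c$ and $c'$. Put
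\[ f(\psi) = I \cdot \psi i + b \cdot \psi t - a \cdot \psi s, \qquad
   g(\psi') = J' \cdot \psi' o' + a' \cdot \psi' s' - b' \cdot \psi' t' . \]
Equation (\ref{eq:current}) for $c'c$ says that $f(\psi) = g(\psi')$ whenever $\psi o = \psi' i'$. By Lemma \ref{lem:multiplier}, this holds exactly when there exists $J \in k^n$ with
\[ f(\psi) = J \cdot \psi o \;\text{ for all } \psi \in k^N, \qquad g(\psi') = J \cdot \psi' i' \;\text{ for all } \psi' \in k^{N'} . \]
These are Equation (\ref{eq:current}) for $c$ with output currents $J$, and for $c'$ with input currents $J$.

So the states of $c'c$ are precisely those obtained by joining a state of $c$ to a state of $c'$ with the same potentials and currents on $n$, and forgetting $J$. Reading off the values on $m$ and $n'$ gives $\blacksquare(c'c) = \blacksquare(c')\,\blacksquare(c)$.
\end{proof}

\section{Black-boxing circuits}
\label{sec:black-boxing}

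The black-boxing theorem prescribes the behavior of cospans by means of a morphism $K$, which is specified in \cite[Sec.\ 8]{BCR} by the four values below. We obtain it from the case of Proposition \ref{prop:functor} in which there are no edges.

\begin{proposition}
\label{prop:K}
There is a unique morphism of props $K \maps \Corel \to \LagRel_k$ such that
\begin{align*}
KH(\mu) &= \{ (\phi_1,I_1,\phi_2,I_2,\phi_3,I_3) : \; \phi_1 = \phi_2 = \phi_3, \; I_1 + I_2 = I_3 \}, \\
KH(\delta) &= \{ (\phi_1,I_1,\phi_2,I_2,\phi_3,I_3) : \; \phi_1 = \phi_2 = \phi_3, \; I_1 = I_2 + I_3 \},
\end{align*}
and $KH(\iota)$ and $KH(\epsilon)$ are both $\{(\phi,I) : I = 0\}$. For every cospan $w$ we have $KH(w) = \blacksquare(w)$.
\end{proposition}

\begin{proof}
In the behavior of a cospan $w \maps m \to n$, the terminal potentials range over the subspace $W = \{(\phi i, \phi o) : \phi \in k^N\}$ of $k^{m+n}$. Independently, by Equation (\ref{eq:current}), the vector $(I,-J)$ ranges over the annihilator of $W$. So $\blacksquare(w)$ is a linear subspace of dimension $m+n$. For two states $(\phi,I,J)$ and $(\phi',I',J')$, testing the current law of each against the potential of the other gives
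\[ \phi i \cdot I' - \phi' i \cdot I = \phi o \cdot J' - \phi' o \cdot J . \]
Thus $\blacksquare(w) \subseteq \blacksquare(w)^\perp$, and $\blacksquare(w)$ is Lagrangian.

Deleting unused nodes does not change $W$. The restriction of $\blacksquare$ to $\Cospan$ therefore factors as $KH$ for a morphism of props $K \maps \Corel \to \LagRel_k$. The four stated values are Definition \ref{defn:behavior} for a single node. They determine $K$, by Lemma \ref{lem:factor} and the surjectivity of $H$.
\end{proof}

We can now prove the theorem of Baez, Coya and Rebro. The first two choices of $T$ below give Theorems 9.1 and 11.5 of \cite{BCR}. The third covers arbitrary nonlinear elements, an extension indicated at the end of Section 11 there.

\begin{theorem}
\label{thm:main}
Let $k$ be any field and $\LL$ any set. Let $T$ be $\LagRel_k$, $\AffLagRel_k$ or $\Rel_k$, and choose $R_\ell \in T(1,1)$ for each $\ell \in \LL$. There is a unique morphism of props
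\[ \blacksquare \maps \Circ_\LL \to T \]
that sends each $\ell$ to $R_\ell$ and whose restriction to $\Cospan$ is
\[ \Cospan \xrightarrow{\;H\;} \Corel \xrightarrow{\;K\;} \LagRel_k \subseteq T . \]
It sends each circuit to its behavior.
\end{theorem}

\begin{proof}
By Propositions \ref{prop:functor} and \ref{prop:K}, behavior is a morphism $\Circ_\LL \to \Rel_k$ with the required values on the cospans and the circuits $\ell$. These generate $\Circ_\LL$ by Lemma \ref{lem:factor}, so no other morphism has the same values on them. These values lie in $T$, which is a subprop by Proposition \ref{prop:lagrangian}, so the behavior of every circuit lies in $T$.
\end{proof}

\section{Linear circuits and sources}
\label{sec:examples}

The usual circuit elements can be treated together. For $\alpha,\beta,\gamma \in k$ with $(\alpha,\beta) \neq (0,0)$, let
\[ R(\alpha,\beta,\gamma) = \{ (\phi_1,I_1,\phi_2,I_2) : \; \alpha(\phi_2 - \phi_1) = \beta I_1 + \gamma, \; I_1 = I_2 \}. \]
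The subspace $R(\alpha,\beta,0)$ has basis $(1,0,1,0)$, $(0,\alpha,\beta,\alpha)$. It is Lagrangian because
\[ \omega((1,0),(0,\alpha)) = \alpha = \omega((1,0),(\beta,\alpha)). \]
Its translate $R(\alpha,\beta,\gamma)$ is thus affine Lagrangian. Taking $\LL = k$ and $R_Z = R(1,Z,0)$ in Theorem \ref{thm:main}, we recover \cite[Thm.\ 9.4]{BCR}:

\begin{corollary}
\label{cor:linear}
Over any field $k$, there is a unique morphism of props $\blacksquare \maps \Circ_k \to \LagRel_k$ that extends $KH$ and sends each impedance $Z \in k$ to the relation $\phi_2 - \phi_1 = Z I_1$, $I_1 = I_2$.
\end{corollary}

\begin{example}
Let $k = \mathbb{R}(s)$, where $s$ is now the Laplace variable. A resistance $Z$, an inductance $L$ and a capacitance $C$ are described by $R(1,Z,0)$, $R(1,sL,0)$ and $R(sC,1,0)$. Circuits made from these have linear Lagrangian behaviors. A voltage source $V$ is described by $R(1,0,V)$, and a current source $I$ by $R(0,1,-I)$. Circuits that also contain sources have affine Lagrangian behaviors. These may be empty, as happens for two unequal voltage sources in parallel.
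\end{example}

\begin{example}
Let $k = \mathbb{R}$ and give each edge $e$ a resistance $Z_e > 0$. Condition (\ref{eq:element}) determines the edge currents from $\phi$, and Equation (\ref{eq:current}) becomes
\[ J \cdot \psi o - I \cdot \psi i = dP_\phi(\psi), \qquad
   P(\phi) = \sum_{e \in E} \frac{(\phi(t(e)) - \phi(s(e)))^2}{2 Z_e}. \]
The left side is zero when $\psi$ vanishes on the terminals. Since $P$ is convex, $\phi$ minimizes $P$ among potentials with the same terminal values. This is the principle of minimum power, from which Baez and Fong \cite{BF} begin.
\end{example}

\appendix

\section{The prop of circuits as a coproduct}
\label{sec:coproduct}

Let $F(\LL)$ be the free prop on one morphism $1 \to 1$ for each $\ell \in \LL$. In \cite[Prop.\ 7.3]{BCR}, the isomorphism
\[ \Circ_\LL \cong \Cospan + F(\LL) \]
is deduced from the presentation in \cite{RSW}. It amounts to the following universal property, which also follows from Lemma \ref{lem:factor}. The argument is in the spirit of the cospan algebras of Fong and Spivak \cite{FSp}.

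\begin{proposition}
Let $T$ be any prop, $\Psi \maps \Cospan \to T$ a morphism of props, and $R_\ell \in T(1,1)$ for $\ell \in \LL$. Then $\Psi$ extends uniquely to a morphism of props $\Phi \maps \Circ_\LL \to T$ with $\Phi(\ell) = R_\ell$ for all $\ell$.
\end{proposition}

\begin{proof}
Put $\widehat{R}_\ell = (1_1 \otimes R_\ell)\Psi(\delta\iota)$. For a circuit $c \maps m \to n$ with edges labelled $\ell_1, \dots, \ell_r$, put $Q_c = \widehat{R}_{\ell_1} \otimes \cdots \otimes \widehat{R}_{\ell_r} \maps 0 \to 2r$. Lemma \ref{lem:factor} forces
\[ \Phi(c) = \Psi(w_c)(1_m \otimes Q_c), \]
and we take this as the definition. Renumbering the edges replaces $w_c$ by $w_c(1_m \otimes \pi^{-1})$ for a permutation $\pi$ of the $r$ pairs. By naturality of the braiding, it replaces $Q_c$ by $\pi Q_c$. Since $\Psi$ preserves permutations, $\Phi$ is well defined. It extends $\Psi$, and so preserves identities and braidings.

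Let $c'$ have $r'$ edges, numbered after those of $c$. If $c'$ has $n$ inputs, then $w_{c'c} = w_{c'}(w_c \otimes 1_{2r'})$, so
\[ \Phi(c'c) = \Psi(w_{c'})(\Phi(c) \otimes Q_{c'}) = \Phi(c')\Phi(c). \]
If $c'$ has any number $m'$ of inputs, then
\[ w_{c \otimes c'} = (w_c \otimes w_{c'})(1_m \otimes \sigma \otimes 1_{2r'}), \]
where $\sigma \maps m' + 2r \to 2r + m'$ is the braiding. Since $\sigma(1_{m'} \otimes Q_c) = Q_c \otimes 1_{m'}$, we get $\Phi(c \otimes c') = \Phi(c) \otimes \Phi(c')$. Finally $w_\ell = \epsilon\mu \otimes 1_1$, so
\[ \Phi(\ell) = R_\ell \, \Psi\big((\epsilon\mu \otimes 1_1)(1_1 \otimes \delta\iota)\big) = R_\ell, \]
because the cospan $1 \to 1$ in parentheses has a single node and is thus the identity.
\end{proof}

\end{document}
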